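\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\QK}{QK}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\bN}{{\mathbf N}}
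\newcommand{\bd}{{\mathbf d}}
\newcommand{\sB}{{\mathsf B}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\gw}[2]{\langle #1 \rangle_{#2}}

\begin{document}

\title[Euler characteristics for Kac--Moody flag varieties]{Euler
characteristics in the quantum $K$-theory of Kac--Moody flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buch, Chung, Li, and Mihalcea showed that, on a flag variety of finite dimension, the quantum $K$-theory product of two opposite Schubert classes has Euler characteristic $q^d$, with $d$ the distance between the Schubert varieties. We extend this theorem to symmetrizable Kac--Moody groups. The identity persists in every degree that dominates no imaginary coroot, and it fails in each minimal degree that does. In all affine types we find the Euler characteristic in closed form, and deduce that the structure constants of such a product add up to $1$.
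\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to compute Euler characteristics of quantum products of Schubert classes on the flag varieties of Kac--Moody groups.

For a flag variety $X=G/P$ of finite dimension, Buch, Chung, Li, and Mihalcea \cite{BCLM} proved the identity
\begin{equation}\label{eqn:bclm}
\chi(\cO^u\star\cO_v)=q^{\dist_X(u,v)}
\end{equation}
in the equivariant quantum $K$-theory of Givental and Lee \cite{Giv,Lee}. Here $\cO^u$ and $\cO_v$ are the classes of opposite Schubert varieties, $\dist_X(u,v)$ is the least degree of a rational curve meeting both, and $\chi$ is the linear map that sends each class $\cO_w$ to $1$.

Now let $G$ be any symmetrizable Kac--Moody group, and let $P$ be a parabolic subgroup with finite Weyl group. Let $\hG$ be the ring obtained from the representation ring $\Gamma$ of the maximal torus $T$ by allowing power series in $e^\be$, for $\be$ in the set $\Delta$ of simple roots. The classes $\cO^u$ of finite codimension belong to a $\hG$-algebra $K_T(X)$, and the classes $\cO_v$ of finite dimension form a basis of a module $K^T(X)$ over it. Applied to stable maps into Kashiwara's thick flag scheme, Givental's construction yields a ring $\QK_T(X)=K_T(X)\llbracket q\rrbracket$ acting on $K^T(X)\llbracket q\rrbracket$. The distance also exists, so both sides of \eqref{eqn:bclm} make sense.

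The group $H_2(X,\Z)$ is a quotient of the coroot lattice. We call a degree $d$ \emph{imaginary} if $d\ge\eta$ for the image $\eta$ of some positive imaginary coroot. The \emph{imaginary cone} is $\cC=\bigcap_{w\in W}w(\R_{\ge0}\Delta)$, where $W$ is the Weyl group. Our main results are the following.

\begin{thmA}
For every Kac--Moody flag variety $X$ as above we have
\[
\chi(\cO^u\star\cO_v)=q^{\dist_X(u,v)}+\sum_d\varepsilon_d(u,v)\,q^d .
\]
The sum is over the imaginary degrees $d\ge\dist_X(u,v)$, and $\varepsilon_d(u,v)\in\hG$ involves only characters $e^\mu$ with $0\ne\mu\in\cC$. For each minimal imaginary degree $d$, some $\varepsilon_d(u,v)$ is non-zero.
\end{thmA}

In finite type there are no imaginary degrees, and Theorem~A is the identity \eqref{eqn:bclm}. In general it says that \eqref{eqn:bclm} holds in all degrees $\le d$, for all $u$ and $v$, if and only if $d$ is not imaginary.

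In affine type we determine all the correction terms. Let $\delta$ and $c$ be the primitive positive imaginary root and coroot, and let $r\in\{1,2,3\}$ be the order of the twist. Set $t=e^{r\delta}$ and $(t)_j=(1-t)(1-t^2)\cdots(1-t^j)$, and write $d\vee d'$ for the coordinatewise maximum of two degrees.

\begin{thmB}
If $G$ is of affine type, twisted or not, then
\[
\chi(\cO^u\star\cO_v)=\prod_{i\ge1}(1-t^iq^c)\,\sum_{j\ge0}\frac{t^j}{(t)_j}\,q^{\dist_X(u,v)\vee jc}.
\]
\end{thmB}

This expression equals $q^{\dist_X(u,v)}$ at $t=0$ and equals $1$ at $q=1$. Hence the structure constants of $\cO^u\star\cO_v$ still have sum $1$. In indefinite type we do not have a closed formula for the corrections. Example~\ref{ex:rank2} shows that they need not be determined by the distance.

The cominuscule case of \eqref{eqn:bclm} is due to Buch and Chung \cite{BC}. The identity implies that $\chi$ is a ring homomorphism at $q=1$, and Kato \cite{Kato} extended this consequence to projections between flag varieties. Lenart, Naito, Sagaki, and Xu \cite{LNSX} computed the related invariants with an additional divisor class. All of these results concern finite type. For affine flag manifolds, Mare and Mihalcea \cite{MM} defined quantum Chevalley operators in cohomology and found that they commute modulo $q^c$, but not in general. Theorem~\ref{thm:proper} below shows that this is exactly where the moduli spaces cease to be compact. Based maps to thick flag schemes were studied by Braverman, Finkelberg, and Gaitsgory \cite{BFG}, and Braverman \cite{Bra} used them to define affine $J$-functions.

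Following Buch, Chaput, Mihalcea, and Perrin \cite{BCMP}, we show that the relevant Gromov-Witten varieties are unirational with rational singularities. Without compactness this no longer determines their Euler characteristics. For Theorem~A we use torus limits in all Weyl chambers, in the spirit of Atiyah--Hirzebruch rigidity, and decide exactly when the varieties are compact. For Theorem~B we use Atiyah's correspondence \cite{Ati} between curves in loop groups and bundles on a ruled surface, as developed in \cite{BFG}. The jumping lines of the bundle define a proper map from each Gromov-Witten variety to an affine space, and we prove that this map is cohomologically trivial.

Section~\ref{sec:curves} treats the distance and the geometry of Gromov-Witten varieties. Section~\ref{sec:qk} sets up the quantum product and proves Theorem~A. Section~\ref{sec:affine} proves Theorem~B.

\section{Rational curves between Schubert varieties}\label{sec:curves}

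\subsection{Flag varieties}

We work over $\C$ and refer to \cite{Kac,Kas,Kum} and \cite[\S2]{BFG} for the following facts. Take $G$ simply connected, with Lie algebra $\g$ and standard subgroups $T\subset B\subset P$. Let $|\cdot|^2$ be an invariant quadratic form that is positive on real roots. We use it to identify $\operatorname{Lie}T$ with its dual. Let $\Delta_P$ be the set of simple roots of $P$. We identify the set $W^P$ of minimal coset representatives with the set of $T$-fixed points of $X$, and write $o$ for the base point. The Schubert variety $X_v$ is the closure of $X_v^\circ=B.v$. It is projective and has rational singularities \cite[Thm.~8.2.2]{Kum}.

The thick flag scheme $\bX\supset X$ has actions of $G$, of $\g$, and of the pro-unipotent completion $\bU$ of the negative unipotent subgroup. It is the disjoint union of the cells $\bX^w_\circ=\bU.w$, and the closure $\bX^u$ of $\bX^u_\circ$ consists of the cells with $w\ge u$. The open cell $\Omega=\bX^1_\circ$ is a free orbit of the normal subgroup $\bU_P\subset\bU$ given by the roots outside the Levi subgroup. Its complement is the union of the divisors $\bX^{s_\be}$ for $\be\in\Delta\smallsetminus\Delta_P$. The group $H_w=w\bU_Pw^{-1}$ acts simply transitively on the chart $w\Omega$. It has unique factorizations
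\[
H_w=H_w^-H_w^+=H_w^+H_w^-,\qquad H_w^-=H_w\cap\bU,\quad H_w^+=H_w\cap B,
\]
and we have $H_w^-.w=\bX^w_\circ$ and $H_w^+.w=X_w^\circ$.

The group $H_2(X,\Z)$ has the basis $\be^\vee=[X_{s_\be}]$, $\be\in\Delta\smallsetminus\Delta_P$, and is ordered coordinatewise. The coordinate $d_\be$ of the degree of a curve in $\bX$ is its intersection number with $\bX^{s_\be}$. The irreducible $T$-stable curves in $X$ are the curves $w.X(\al)$ from $w$ to $ws_\al$, where $\al$ is a positive real root outside the Levi subgroup. Such a curve has degree $\al^\vee$. Since $W_P$ is finite, only finitely many of bounded degree pass through a given fixed point.

As in \cite{KS} we reduce to finite dimension. Let $S\subset W^P$ be a finite lower Bruhat ideal containing the elements of length one. Set $\Omega_S=\bigcup_{w\in S}w\Omega=\bigcup_{w\in S}\bX^w_\circ$ and $X_S=\bigcup_{w\in S}X_w$. Let $\bN\subset\bU$ be the normal subgroup given by the roots of height $\le-n$. For large $n$ we have $\bN\subset H_w$ for all $w\in S$, and $X_S$ embeds into the quotient
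\[
Y=\bN\backslash\Omega_S .
\]
We call $Y$ a \emph{model}. It carries actions of $T$ and $U=\bN\backslash\bU$, and is covered by the affine spaces
\[
V_w=\bN\backslash w\Omega\cong U_w\times X_w^\circ,\qquad U_w=\bN\backslash H_w^- .
\]
These charts are the non-vanishing loci of sections of a single line bundle, namely the extremal Pl\"ucker coordinates. So $Y$ is a smooth quasi-projective variety.

The image $Y^u$ of $\bX^u\cap\Omega_S$ has rational singularities. For $P=B$ this holds because $Y^u\cap V_w$ is the product of $U_w$ with an open subset of a Richardson variety, and Richardson varieties have rational singularities \cite{KuS}. The general case follows because the thick flag scheme of $B$ is a locally trivial $P/B$-bundle over $\bX$.

\subsection{Stable maps}

All stable maps have genus zero and at least one marked point. The marked points are denoted $p_i$.

\begin{lemma}\label{lemma:smooth}
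A family of stable maps to $\Omega_S$ is the same as a family of stable maps to $Y$ together with a lift of the value at one marked point. For each $i$, the map from $\Mb_{0,n}(Y,d)$ to the product of $Y$ with the stack of prestable curves, given by $\ev_i$ and the domain, is smooth.
\end{lemma}
\begin{proof}
The group $\bN$ is a limit of successive central extensions by $\mathbb G_a$, and $\cO_C(-p_i)$ has no cohomology on a curve $C$ of genus zero. Hence a trivialization of an $\bN$-torsor along $p_i$ extends uniquely over any family of such curves. This proves the first claim, since the fibers of $\Omega_S\to Y$ are affine. The pullback of $T_Y$ to $\Omega_S$ is generated by $\g$. Thus $f^*T_Y$ is globally generated for every stable map $f$, and $H^1(C,f^*T_Y(-p_i))=0$.
\end{proof}

For a cocharacter $\la$ of $T$, write $\lim_\la f=\lim_{\epsilon\to0}\la(\epsilon)^{-1}f$. We say that $\la$ is \emph{positive} if $\langle\be,\la\rangle>0$ for all $\be\in\Delta$. A stable map to $\bX$ is \emph{thin} if its image lies in $X$.

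\begin{lemma}\label{lemma:limits}
Let $\la$ be positive.
\begin{enumerate}
\item[(a)] If $f$ is a stable map to $Y$, then $\lim_\la f$ exists and has image in $X_S$. If $f$ is a stable map to $\bX$, then $\lim_{w\la}f$ exists for all $w\in W$.
\item[(b)] Given $v$ and $d$, there is an ideal $S$ such that $\Omega_S$ contains the image of every stable map to $\bX$ of degree $\le d$ that meets $X_v$.
\item[(c)] For a map $f$ as in {\rm(b)}, the following are equivalent: $f$ is thin; $\lim_{-\la}f$ exists; the image of $f$ lies in $X_S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) An arc in $Y$ can be written as $g.b$, with $g$ an arc in some $U_w$ and $b$ an arc in $X_w^\circ$. Suppose that $\epsilon$ tends to $0$ along the arc. Then $\la(\epsilon)^{-1}g\la(\epsilon)$ tends to $1$, while $\la(\epsilon)^{-1}b$ converges in $X_w$. So the limit of $f$, taken in an equivariant compactification of $Y$, has image in $X_S$. For a map to $\bX$ we lift this degeneration along a marked point, using that $\la^{-1}$ contracts each cell of $\bX$ to its fixed point. Translating by $w$ gives the claim for $w\la$.

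(b) Suppose that $f$ meets $X_v$ and $\bX^w_\circ$. For general positive $\la$ the map $\lim_\la f$ is $T$-fixed. It provides a chain of $T$-stable curves of degree $\le d$ from some $v'\le v$ to $w$. Only finitely many $w$ can be reached in this way.

(c) A thin map lands in a projective $T$-variety, so all its limits exist. If $\lim_{-\la}f$ exists, then each point $x$ in the image of $f$ has a limit $\lim_{-\la}x=w\in S$. This forces $x\in w\Omega$, and then $x\in X_w^\circ$.
\end{proof}

Let $M_d$ be the coarse space of $\Mb_{0,3}(Y,d)$. Let $F_d$ be the coarse space of $3$-pointed stable maps to $\bX$ of degree $d\ge0$ with $f(p_1)=o$. By the two lemmas, $F_d=\ev_1^{-1}(o)\subset M_d$ for every large model. It is quasi-projective with quotient singularities, and the locus $A_d$ of maps with domain $\bP^1$ is dense. The thin maps form a projective subvariety, and $F_d$ is projective exactly when all its points are thin.

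Using the action of $H_w$ and a section of $w\Omega\to V_w$, we can identify $\ev_i^{-1}(V_w)$ with an open subset of $V_w\times F_d$. In particular $\ev_i$ is flat. In a large model, $\ev_i^{-1}(X_v)\to X_v$ is a Zariski locally trivial fibration with fiber $F_d$.

The next proof uses the coordinates on spaces of based maps from \cite{FKMM}; see also \cite{BFG}.

\begin{lemma}\label{lemma:based}
The variety $F_d$ is irreducible and unirational. If $P=B$, it has dimension $2\sum d_\be$.
\end{lemma}
\begin{proof}
Assume first that $P=B$, and put $p_1=\infty$. The evaluation map $\operatorname{Mor}(\bP^1,Y)\times\bP^1\to Y$ is smooth. So a general map avoids the cells of codimension $\ge2$ and is transverse to the Schubert divisors. These conditions are $U$-invariant, and therefore hold on a dense open subset $A\subset A_d$.

Regard $f\in A$ as a rational map to $\bU=\Omega$. Let $\phi_\be:\bU\to\mathbb G_a$ be the homomorphism with kernel $H_{s_\be}^-$ that splits the root subgroup $x_{-\be}$. Near a point where $f$ meets $\bX^{s_\be}$ we have $f=h\cdot x_{-\be}(\phi_\be f)$, where $h$ is a regular map to $H^-_{s_\be}$ and $\phi_\be f$ has a simple pole. Thus $\phi_\be f$ is a rational function with $d_\be$ simple poles that vanishes at $\infty$. If $\phi_\be f=\phi_\be f'$ for all $\be$, then $f'f^{-1}$ is regular on $\bP^1$, so $f'=f$. Hence $A$ maps injectively to an irreducible rational variety of dimension $2\sum d_\be$. On the other hand, the Schubert divisors generate $\operatorname{Pic}Y$, so each component of $A$ has dimension
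\[
\deg f^*T_Y=\sum d_\be\deg(T_Y|_{X_{s_\be}})\ge2\sum d_\be .
\]
It follows that $A$ is irreducible and rational of the stated dimension.

For general $P$, each map in $A_d$ lifts to a based map into the thick flag scheme of $B$, of some degree $\hat d$. The closures of the images of the spaces $F_{\hat d}$ in $F_d$ are irreducible. They increase with $\hat d$, since we can attach vertical lines. One of them is therefore equal to $F_d$.
\end{proof}

\subsection{Distance}

In finite type the following theorem was deduced in \cite{BCLM} from results of Fulton, Woodward, and Postnikov \cite{FW,Pos}. We give a direct proof, based on the factorization principle for based maps \cite{BFG}.

\begin{thm}\label{thm:dist}
For $u,v\in W^P$ there is a degree $\dist_X(u,v)$ such that a stable map of degree $d$ meeting both $\bX^u$ and $X_v$ exists if and only if $d\ge\dist_X(u,v)$. This map can be taken to be thin.
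\end{thm}
\begin{proof}
Let $D(u,v)$ be the set of degrees of such maps. By taking limits and attaching lines, we see that $d\in D(u,v)$ if and only if a chain of $T$-stable curves in $X$ of degree $\le d$ joins some $u'\ge u$ to some $v'\le v$.

Let $s$ be a simple reflection with $sv<v$, and set $u_0=\min(u,su)$ in $W/W_P$. We claim that $D(u,v)=D(u_0,sv)$. If $u'\ge u$ and $v'\le v$, then both $u'$ and $su'$ are $\ge u_0$, and one of $v'$ and $sv'$ is $\le sv$. Conversely, if $u'\ge u_0$ and $v'\le sv$, then both $v'$ and $sv'$ are $\le v$, and one of $u'$ and $su'$ is $\ge u$. In each case the given chain or its translate by $s$ proves the claim. We may therefore assume that $X_v=\{o\}$.

Let $m_\be$ be the multiplicity of the divisor $Y^{s_\be}$ at the point $u$. It is independent of the model, and the multiplicity at any point of $Y^u$ is at least $m_\be$. Suppose that $f$ has degree $d$, with $f(p_1)\in Y^u$ and $f(p_2)=o$. By Lemma~\ref{lemma:smooth} we can deform $f$, keeping $f(p_1)$ fixed, to a map from $\bP^1$ that still meets the open cell. Hence $d_\be\ge m_\be$.

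Conversely, choose an arc $\ga:\operatorname{Spec}\C\llbracket z\rrbracket\to Y$ through $u$ in a general direction, so that it meets $Y^{s_\be}$ with order $m_\be$ for every $\be$. Write $\ga=g.o$ with $g\in U_1(\C(\!(z)\!))$. Since $U_1$ is unipotent, we have $g=g_+g_-$ with $g_+\in U_1(\C\llbracket z\rrbracket)$, $g_-\in U_1(\C[z^{-1}])$, and $g_-(\infty)=1$. The map $g_-.o$ agrees with $g_+^{-1}\ga$ near $0$, so it extends to $\bP^1$. It joins $o$ to $Y^u$ and has degree $\sum m_\be\be^\vee$.
\end{proof}

\subsection{Gromov-Witten varieties}

Let $\bd=(d_0,\dots,d_l)$ be a sequence of effective degrees. Define $M_\bd(u,v)$ to be the space of tuples $(f_0,\dots,f_l)$ of $3$-pointed stable maps to $\bX$ of these degrees such that
\[
f_0(p_1)\in\bX^u,\qquad f_0(p_2)\in X_v,\qquad f_i(p_1)=f_{i-1}(p_3)\quad(1\le i\le l).
\]
For a large model this is a closed subscheme of $M_{d_0}\times_Y\dots\times_YM_{d_l}$. It is non-empty exactly when $d_0\ge\dist_X(u,v)$. We write $M_d(u,v)$ when $l=0$. The next result extends \cite[Cor.~3.3]{BCMP}, and its proof uses the product decomposition of Knutson, Woo, and Yong \cite{KWY}.

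\begin{prop}\label{prop:gw}
If $M_\bd(u,v)$ is non-empty, then it is irreducible and unirational, with rational singularities. The class of its structure sheaf is $\ev_1^*[\cO_{Y^u}]\cdot\ev_2^*[\cO_{X_v}]$.
\end{prop}
\begin{proof}
Forgetting $f_l$ is a locally trivial fibration with fiber $F_{d_l}$, so we may assume that $\bd=(d)$. The variety $Z=\ev_1^{-1}(Y^u)$ is $U$-stable, and locally over $Y^u$ it is open in $Y^u\times F_d$. So it is irreducible and unirational, with rational singularities. Set $Z_w=Z\cap\ev_2^{-1}(X_w^\circ)$. Then
\begin{equation}\label{eqn:slice}
Z\cap\ev_2^{-1}(V_w)\cong U_w\times Z_w=V_w\times_{X_w^\circ}Z_w ,
\end{equation}
so each non-empty $Z_w$ has the same three properties.

The factorizations of $H_w$ show that $H_w\to(H_w^-\backslash H_w)\times(H_w^+\backslash H_w)$ is an isomorphism. Since $X_v$ is $H_w^+$-stable, the projection $V_w\to X_w^\circ$ restricts to a trivial fibration
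\[
X_v\cap V_w\cong X_w^\circ\times R_w,\qquad R_w=X_v\cap\bX^w_\circ .
\]
Each non-empty $R_w$ inherits the three properties from $X_v$. Together with \eqref{eqn:slice}, this shows that $Z$ and $X_v$ are Tor-independent over $Y$, and that
\[
M_d(u,v)\cap\ev_2^{-1}(V_w)\cong Z_w\times R_w .
\]
Let $y$ index the cell of $Y$ to which $\ev_2$ sends the generic point of $Z$. On $Z_w\times R_w$, the cell containing the value of $\ev_2$ depends only on the first factor, and it is generically the cell of $y$. So $Z_y\times R_y$ is a dense open subset of $M_d(u,v)$, which completes the proof.
\end{proof}

\subsection{Imaginary degrees}

\begin{thm}\label{thm:proper}
The variety $F_d$ is projective if and only if $d$ is not imaginary.
\end{thm}
\begin{proof}
A stable map to $\bX$ lifts to the thick flag scheme of $B$ after inserting vertical chains at its nodes, and it is thin if and only if its lift is thin. A degree is imaginary if and only if it has an imaginary lift. We may therefore assume that $P=B$.

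Then $d$ is imaginary if and only if $|\eta|^2\le0$ for some degree $0<\eta\le d$. Indeed, imaginary coroots satisfy this inequality. Conversely, a minimal such $\eta$ has connected support and satisfies $\langle\be,\eta\rangle\le0$ for all $\be\in\Delta$, because $|\eta-\be^\vee|^2=|\eta|^2+(1-\langle\be,\eta\rangle)|\be^\vee|^2$. So it is an imaginary coroot by \cite[Thm.~5.4]{Kac}.

\smallskip
\emph{Step 1. If $d$ is not imaginary, then every non-zero tangent weight $\mu$ of the stack of based maps at a $T$-fixed point $f$ satisfies $|\mu|^2>0$.}

These weights come from smoothing nodes and from $H^0(C,f^*T_Y(-p_1))$. An $m$-fold cover of $w.X(\al)$ has degree $\eta=m\al^\vee$, and its tangent weight over $w$ is $-w\al/m=-2w\eta/|\eta|^2$. For a node joining two such components we get
\[
|\mu|^2=\frac{4\,|\eta_1+\eta_2|^2}{|\eta_1|^2\,|\eta_2|^2}>0 .
\]
The weight of any other node is a multiple of a real root.

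The space $H^0(C,f^*T_Y(-p_1))$ is filtered by the spaces $H^0(C_j,f^*T_Y(-x_j))$, where $C_j$ is a non-contracted component and $x_j$ is its point nearest to $p_1$. Here we may replace $T_Y$ by the homogeneous bundle with fiber $\g/\mathfrak b$, which is an extension of it by a trivial bundle. After a translation, $C_j$ is an $m$-fold cover of $X(\al)$. The bundle splits according to the $\al$-strings in $\g$. The string through zero contributes multiples of $\al$. A string whose roots all have the same sign gives a trivial bundle and contributes nothing. Any other string ends in a positive root $\ga\ne\al$ with $s_\al\ga<0$. This root is real, and the string contributes weights in $\ga+\frac1m\Z\al$.

We are done if $\al$ and $\ga$ span a positive definite plane. Otherwise they generate an infinite root subsystem of rank two. Let $\be_1,\be_2$ be the base of its positive roots. Write $\langle\be_1,\be_2^\vee\rangle=-a$ and $\langle\be_2,\be_1^\vee\rangle=-b$, where $a\le b$ and $ab\ge4$. Up to a positive factor we have
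\[
|x\be_1^\vee+y\be_2^\vee|^2=bx^2+ay^2-abxy .
\]
Since $s_\al\ga<0$, the root $\al$ is not in the base, so $\al^\vee=x\be_1^\vee+y\be_2^\vee$ with $x,y\ge1$. The form is positive on all non-zero degrees $\le m\al^\vee$. Its value at $(1,1)$ forces $a=1$, and its value $4-b$ at $(1,2)$ then forces $m=y=1$. Positivity of $s_{\be_1}\al^\vee$ gives $x=1$. Thus $\al=s_{\be_1}\be_2$, and $\ga$ is $\be_1$ or $-s_\al\be_1$. In both cases $\langle\ga,\al^\vee\rangle=1$, so $|\ga+j\al|^2=|\ga|^2+j(j+1)|\al|^2>0$ for all $j\in\Z$.

\smallskip
\emph{Step 2. If $d$ is not imaginary, then all maps in $F_d$ are thin.}

If not, choose a non-thin map $f$ whose $T$-orbit has minimal dimension $n$. By Lemma~\ref{lemma:limits}, we have $n\ge1$, and the normalized orbit closure is a toric variety that is neither complete nor a torus. Its boundary orbits are thin, so they have complete closures. The support of its fan therefore meets $\R^n\smallsetminus0$ in a non-empty proper subset that is both open and closed. Hence $n=1$.

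So there is a character $\mu\ne0$ such that $\lim_\la f$ exists exactly when $\langle\mu,\la\rangle\ge0$. Lemma~\ref{lemma:limits}(a) gives $\mu\in\cC$. A conjugate of $\mu$ of minimal height pairs non-positively with all simple roots, so $|\mu|^2\le0$. The orbit is fixed by $(\ker\mu)^\circ$ but not by $T$. At its limit point, some non-zero tangent weight is therefore a multiple of $\mu$. This contradicts Step~1.

\smallskip
\emph{Step 3. If $d$ is imaginary, then $F_d$ contains a non-thin map.}

Since we can attach lines, we may assume that $d$ is minimal, so that $|d|^2\le0$. Suppose that all maps in $F_d$ are thin. Then the irreducible space of $1$-pointed based maps is projective. So there is a family of them over a complete smooth curve whose general domain is smooth and which contains a union of lines. After minimally resolving the total space, we get a smooth ruled surface $\Sigma$ with nodal fibers, a section $p$, and a map $f:\Sigma\to X$ that contracts $p$.

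For each node $x$ of a fiber, let $E_x$ be the part of the fiber that $x$ separates from $p$, and let $d_x$ be its degree. Stability gives $0<d_x<d$, so $|d_x|^2>0$. The classes $E_x$ are mutually orthogonal with $E_x^2=-1$. They are orthogonal to $H=p-(p^2)\varphi$, where $\varphi$ is the fiber class. For the line bundle $L_\omega$ of a weight $\omega$, intersecting with $p$, $\varphi$, and the $E_x$ shows that
\[
f^*L_\omega\equiv\langle\omega,d\rangle H-\sum_x\langle\omega,d_x\rangle E_x .
\]
Taking $L_\omega$ ample gives $H^2\ge0$. The invariant quadratic form, evaluated on the classes $c_1(L_\omega)$, vanishes in $H^4(X,\mathbb Q)$, because its equivariant lift has the same value at all fixed points. Pulling it back to $\Sigma$ gives
\[
|d|^2H^2=\sum_x|d_x|^2 .
\]
The left side is $\le0$ and the right side is positive, a contradiction.
\end{proof}

\section{Quantum $K$-theory}\label{sec:qk}

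\subsection{Euler characteristics}

The ring $\hG$ consists of the series $\sum a_\mu e^\mu$ with integer coefficients that are supported on finitely many translates of $\Z_{\ge0}\Delta$. Call a quasi-projective $T$-variety $M$ \emph{contracting} if $M^T$ is projective and $\lim_\la x$ exists for all $x\in M$ and all positive $\la$. By Lemma~\ref{lemma:limits}(a), models and the spaces of stable maps to them are contracting. So are fiber products of these spaces and their closed $T$-stable subvarieties.

\begin{lemma}\label{lemma:euler}
Let $M$ be contracting.
\begin{enumerate}
\item[(a)] The cohomology groups of an equivariant coherent sheaf on $M$ have characters in $\hG$. In particular its Euler characteristic $\chi_M$ is defined in $\hG$.
\item[(b)] Assume that $M$ is irreducible and unirational with rational singularities, and that limits exist for all $W$-conjugates of positive cocharacters. Then $\chi_M(\cO_M)-1$ is supported on $\cC\smallsetminus0$.
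\item[(c)] If in addition $\chi_M(\cO_M)=1$, then $\lim_{-\la}x$ exists for general $x\in M$ and general positive $\la$.
\end{enumerate}
\end{lemma}
\begin{proof}
By equivariant resolution and d\'evissage, we may assume that $M$ is smooth and the sheaf is a vector bundle $E$. Let $\la$ be any cocharacter such that $M^\la=M^T$ and all limits $\lim_\la$ exist. Split the normal bundle of each component $F$ of $M^T$ as $\cN^+\oplus\cN^-$ according to the sign of $\la$. We filter $M$ by the Bia{\l}ynicki-Birula strata and use local cohomology, as in \cite[\S2]{Tel}. This shows that each weight space of $H^*(M,E)$ is assembled from subquotients of the corresponding weight spaces of the groups
\begin{equation}\label{eqn:bb}
H^{*-\operatorname{rk}\cN^+}\bigl(F,\ E\otimes\det\cN^+\otimes\Sym\cN^+\otimes\Sym(\cN^-)^*\bigr),
\end{equation}
and that the Euler characteristics agree.

So the weight spaces have finite dimension. Moreover, every weight $\mu$ satisfies $\langle\mu,\la\rangle\ge\min_\nu\langle\nu,\la\rangle$, where $\nu$ runs over the weights of $E|_{M^T}$. As this holds for all general positive $\la$, the weight $\mu$ lies in the sum of $\R_{\ge0}\Delta$ and the convex hull of the $\nu$. This proves (a).

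In (b) we get $\langle\mu,w\la\rangle\ge0$ for all $w$ and all positive $\la$, that is, $\mu\in\cC$. The weight zero occurs in \eqref{eqn:bb} only for the component $F$ with open stratum. This component is smooth, projective, and unirational, so it contributes $1$.

Finally, $\chi_M(\cO_M)$ is an expansion of the rational function $\sum_F\chi_F(1/\Lambda_{-1}\cN^*)$. If this function is $1$, then its expansion in the direction of $-\la$ has a constant term. This requires a component $F$ with $\cN^-=0$. Such a component attracts an open set under $\lim_{-\la}$, which proves (c).
\end{proof}

\subsection{The quantum product}

Let $Y$ be a model, and set $K(Y)=K_T(Y)\otimes_\Gamma\hG$. Since $Y$ is paved by cells, the classes $\cO^u=[\cO_{Y^u}]$ for $u\in S$ form a basis. The element $1-e^\al$ is a unit of $\hG$ for every root $\al$, so restriction to the fixed points is an isomorphism $K(Y)\cong\hG^S$. It follows that the classes $\cO_v=[\cO_{X_v}]$ also form a basis, and that the pairing $\chi_Y(\ga\cdot\xi)$ is perfect. The same argument for $Y\times Y$ shows that the class of the diagonal is the tensor dual to this pairing.

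Define Gromov-Witten invariants, and operators $\sB_d(\ga)$ on $K(Y)$, by
\[
\gw{\ga,\xi,\ga'}{d}=\chi_{M_d}(\ev_1^*\ga\cdot\ev_2^*\xi\cdot\ev_3^*\ga')=\chi_Y(\ga'\cdot\sB_d(\ga)\xi).
\]
Set $\gw{\ga,\xi}{d}=\gw{\ga,\xi,1}{d}$ and $\sB(\ga)=\sum_dq^d\,\sB_d(\ga)$. Givental's metric and product are
\begin{equation}\label{eqn:star}
(\!(\ga,\xi)\!)=\sum_dq^d\gw{\ga,\xi}{d},\qquad\ga\star\xi=\sB(1)^{-1}\sB(\ga)\,\xi .
\end{equation}

His proof of associativity \cite{Giv} applies to $Y$, since it uses compactness only to define Euler characteristics and to decompose the diagonal. By Lemma~\ref{lemma:smooth}, the fibers of $\Mb_{0,4}(Y,d)\to\Mb_{0,4}$ over the boundary points are normal crossing divisors, and they have the same equivariant class. Inclusion-exclusion writes each of these classes as an alternating sum over chains of stable maps. Decomposing the diagonal at the nodes then shows that $\sB(\ga_1)\sB(1)^{-1}\sB(\ga_2)$ is symmetric in $\ga_1$ and $\ga_2$. That is, the operators $\ga\,\star$ commute.

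We now pass to $X$. Set
\[
K_T(X)=\varprojlim K(Y)=\prod_u\hG\,\cO^u,\qquad K^T(X)=\bigoplus_v\hG\,\cO_v .
\]
The first module is the dual of the second. By Lemmas~\ref{lemma:smooth} and \ref{lemma:limits}(b), the variety $\ev_2^{-1}(X_v)\subset M_d$ is the same for all large models. So $\sB_d(\ga)$ is a well-defined operator on $K^T(X)$ for each $\ga\in K_T(X)$, and \eqref{eqn:star} defines commuting operators on $K^T(X)\llbracket q\rrbracket$. The rule
\[
(\!(\ga_1\star\ga_2,\xi)\!)=(\!(\ga_1,\ga_2\star\xi)\!)=\sum_dq^d\gw{\ga_1,\xi,\ga_2}{d}
\]
defines a commutative product on $\QK_T(X)=K_T(X)\llbracket q\rrbracket$ with unit $1$. Its multiplication operators commute, being adjoint to commuting operators. Hence $\QK_T(X)$ is an associative ring, and $K^T(X)\llbracket q\rrbracket$ is a module over it. In finite type we can take $Y=X$, and we recover the usual product.

\subsection{Products of Schubert classes}

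Let $\chi:K^T(X)\llbracket q\rrbracket\to\hG\llbracket q\rrbracket$ be the Euler characteristic, so that $\chi(\cO_v)=1$ for all $v$.

\begin{proof}[Proof of Theorem A]
Expand $\sB(1)^{-1}$ as a geometric series. The decomposition of the diagonal and Proposition~\ref{prop:gw} give
\[
\chi(\cO^u\star\cO_v)=\sum_\bd(-1)^l\,q^{d_0+\dots+d_l}\,\chi(\cO_{M_\bd(u,v)}),
\]
where the sum is over all sequences with $d_0\ge\dist_X(u,v)$ and $d_1,\dots,d_l>0$. Put $\zeta=\prod_\be(1-q_\be)^{-1}$. If each Euler characteristic on the right is replaced by $1$, then the sum becomes $q^{\dist_X(u,v)}\zeta\sum_l(1-\zeta)^l=q^{\dist_X(u,v)}$. Therefore
\[
\varepsilon_d(u,v)=\sum_{d_0+\dots+d_l=d}(-1)^l\bigl(\chi(\cO_{M_\bd(u,v)})-1\bigr).
\]
Each term is supported on $\cC\smallsetminus0$, by Lemma~\ref{lemma:limits}(a), Proposition~\ref{prop:gw}, and Lemma~\ref{lemma:euler}(b). If no $d_i$ is imaginary, then $M_\bd(u,v)$ is projective by Theorem~\ref{thm:proper}. Being unirational with rational singularities, it then has Euler characteristic $1$. So $\varepsilon_d(u,v)=0$ unless $d$ is imaginary.

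Now let $d$ be a minimal imaginary degree. Choose $\be$ with $d_\be>0$, and take $u=s_\be$ and $v=1$. Since $d_0>0$, all terms with $l\ge1$ vanish. Every map of degree $d$ meets $\bX^{s_\be}$, so $M_d(u,v)$ contains a non-thin map by Theorem~\ref{thm:proper}. The thin locus is closed, so a general map in $M_d(u,v)$ is not thin. Lemmas~\ref{lemma:limits}(c) and \ref{lemma:euler}(c) now show that $\varepsilon_d(u,v)\ne0$.
\end{proof}

\begin{example}\label{ex:rank2}
Let $P=B$ for the Cartan matrix $\left(\begin{smallmatrix}2&-a\\-a&2\end{smallmatrix}\right)$ with $a\ge2$, and let $d=\al_1^\vee+\al_2^\vee$. The only positive real coroots $\le d$ are the simple ones, so $\dist_X(s_1s_2,1)=\dist_X(s_2s_1,1)=d$. The variety $M_d(s_1s_2,1)$ has dimension $\dim F_d-2=2$. Forgetting $p_3$ turns it into a normal curve with the same Euler characteristic.

This curve has one $T$-fixed point, the chain through $1$, $s_1$, and $s_1s_2$, so it is an affine line. By Lemma~\ref{lemma:smooth} and \eqref{eqn:slice} its tangent direction smooths the node, and therefore has weight $-s_1(\al_1+\al_2)$. Up to terms of higher degree we obtain
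\[
\chi(\cO^{s_1s_2}\star\cO_1)=\frac{q^d}{1-e^{(a-1)\al_1+\al_2}},\qquad
\chi(\cO^{s_2s_1}\star\cO_1)=\frac{q^d}{1-e^{\al_1+(a-1)\al_2}} .
\]
For $a=2$ both agree with Theorem~B. For $a\ge3$ they differ, although the distances are equal.
\end{example}

\section{Affine flag varieties}\label{sec:affine}

\subsection{Loop groups}

Assume that $\g$ is affine. For $d\ge0$, let $k(d)$ be the largest integer $k$ with $kc\le d$ in $H_2(X,\Z)$.

We use the following realization \cite[Thms.~8.5--8.7]{Kac}. There are a simply connected simple group $\dot G$ and an automorphism $\sigma$ of finite order $m$ such that
\[
[\g,\g]/\C c=\dot\g[\tau,\tau^{-1}]^\sigma .
\]
Here $\sigma$ multiplies $\tau$ by a primitive $m$-th root of unity. The roots in $\Delta_P$ have $\tau$-degree $0$, and the other simple roots have $\tau$-degree $1$. Multiplication by $\tau^m$ has weight $r\delta$. The element $c$ is $m$ times the canonical central element of the untwisted affinization of $\dot\g$.

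The scheme $\mathbf{Gr}=\dot G(\!(\tau^{-1})\!)/\dot G[\tau]$ classifies $\dot G$-bundles on $\bP^1$ that are trivialized on the formal neighborhood of $\infty$ \cite{BFG,Zhu}. Its $\sigma$-fixed points are equivariant bundles. Those whose fiber at $0$ has a fixed point form an open and closed subscheme of $\mathbf{Gr}^\sigma$. They are torsors under a parahoric group scheme on $\bP^1/\sigma$, so they are equivariantly trivial over $\bA^1$ by the uniformization theorem \cite{Hei}. This subscheme is therefore $\dot G(\!(\tau^{-1})\!)^\sigma/\dot G[\tau]^\sigma$. By the Birkhoff decomposition it is covered by the charts $w\Omega$, and it is the thick flag scheme $\bX$.

Let $h$ be the dual Coxeter number of $\dot\g$, and let $\mathcal D$ be the inverse determinant of cohomology of the adjoint bundle. It has level $2h$ on $\mathbf{Gr}$ \cite{KNR}, and hence level $2hm$ on $\bX$. The line bundles of level zero on $\bX$ are, up to multiples, associated with the fiber at $\tau=0$ by characters of $\dot G^\sigma$.

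\subsection{Jumping lines}

A stable map $f:C\to\bX$ gives a $\dot G$-bundle $\cE$ on $C\times\bP^1$. Let $\cV$ be its adjoint bundle. The derived pushforward of $\cV(-p_1)$ to $\bP^1$ has rank zero, so its inverse determinant has a canonical section. The divisor of this section is the sum of the corresponding divisors for the components of $C$. In particular it does not depend on the marked point. By Grothendieck's splitting theorem, it is supported at the points $a$ for which $\cE|_{C\times a}$ is non-trivial. So it misses $\infty$, and is given by a monic polynomial $\Theta_f(\tau)$.

This construction works in families. It is invariant under $\dot G(\!(\tau^{-1})\!)^\sigma$, which does not change the bundle over $C\times\bA^1$. Riemann--Roch for the two projections gives
\begin{equation}\label{eqn:rr}
\deg\Theta_f=c_2(\cV)=\deg f^*\mathcal D .
\end{equation}

\begin{prop}\label{prop:jump}
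Let $k=k(d)$. For every stable map $f$ of degree $d$ there is a unique polynomial $\theta_f(x)=1+\theta_1x+\dots+\theta_kx^k$ such that
\[
\theta_f(\tau^{-m})^{2h}=\tau^{-\deg\Theta_f}\,\Theta_f(\tau).
\]
The coefficient $\theta_j$ is a $U$-invariant regular function on $M_d$ of weight $jr\delta$. The map $\pi=(\theta_1,\dots,\theta_k):F_d\to\bA^k$ is proper and surjective, and its general fiber is irreducible and unirational.
\end{prop}
\begin{proof}
After a translation we may assume that $f(p_1)=o$, so that $\cE$ is trivialized along $p_1\times\bP^1$. Away from the roots of $\Theta_f$, this trivialization extends uniquely in the direction of $C$. The extension is $\sigma$-equivariant and agrees with the given trivialization at $\infty$.

For $a\in\bA^1$, glue $\cE$ near $C\times a$ to the trivial bundle on the complement of $C\times a$. This gives a based map $f_a$ from $C$ to the ordinary affine Grassmannian $\mathrm{Gr}$ of $\dot G$ at the point $a$. For $a=0$ we regard it as a map $f_0:C\to\bX$. Let $n_a$ be the degree of $f_a$ for $a\ne0$. By \eqref{eqn:rr} applied to $f_a$, the multiplicity of $a$ in $\Theta_f$ is $2hn_a$. Thus the required identity holds for
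\[
\theta_f(x)=\prod_a(1-a^mx)^{n_a},
\]
where $a$ runs over representatives of the $\sigma$-orbits in $\C^*$.

Line bundles of level zero have the same degree on $f$ and $f_0$. The degrees of $\mathcal D$ differ by $2hm\deg\theta_f$. Hence
\begin{equation}\label{eqn:deg}
d=\deg f_0+(\deg\theta_f)\,c ,
\end{equation}
which shows that $\deg\theta_f\le k$. The $\theta_j$ are universal polynomials in the coefficients of $\Theta_f$, so they are regular. They are $\bU$-invariant, and descend to $M_d$ by Lemma~\ref{lemma:smooth}. Since $\theta_j$ is homogeneous of degree $j$ in the values of $\tau^m$ at the jumping points, it has weight $jr\delta$.

To prove properness, let $f$ be a based map over the fraction field of a discrete valuation ring $R$, with $\theta_f\in R[x]$. Then $\Theta_f\in R[\tau]$. As above, $f$ factors through the Beilinson--Drinfeld Grassmannian of bundles trivialized away from the divisor $\Theta_f=0$. This Grassmannian is ind-projective over $R$ \cite[\S3.1]{Zhu}, so $f$ extends to a stable map into it after a finite extension of $R$. Its fibers inject into $\mathbf{Gr}$, and $\bX$ is closed in $\mathbf{Gr}$. We obtain the required limit in $F_d$.

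Finally, let $\theta$ have degree $k$ and simple roots. The decomposition of $f$ into the maps $f_a$ can be reversed by gluing. Moreover $k(d-kc)=0$, so maps of degree $d-kc$ jump only at $0$. By \eqref{eqn:deg}, the fiber $\pi^{-1}(\theta)\cap A_d$ is therefore the image of a morphism from $A_{d-kc}\times\Lambda^k$, where $\Lambda$ is the variety of based maps $\bP^1\to\mathrm{Gr}$ of degree one.

The variety $\Lambda$ is a single orbit of a connected linear algebraic group. Indeed, given a line through the base point of $\mathrm{Gr}$, the stabilizer of the base point moves a second point of the line to a torus-fixed point. The line is then torus-stable. The torus-stable lines through the base point correspond to the long roots of $\dot G$, which are all conjugate, and it remains only to reparametrize the domain. So $\Lambda$ is irreducible and unirational, as is $A_{d-kc}$ by Lemma~\ref{lemma:based}. Since $A_d$ is dense in a general fiber of $\pi$, the proposition follows.
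\end{proof}

We will use the following form of a theorem of Koll\'ar \cite[Thm.~7.1]{Kol}. Let $\pi$ be a surjective projective morphism from a variety with rational singularities to a smooth variety. If its general fiber is irreducible and unirational, then $R\pi_*\cO=\cO$. The statement for quasi-projective varieties follows from the projective one by resolving and compactifying.

\begin{thm}\label{thm:2pt}
Let $d\ge\dist_X(u,v)$, and set $M=M_d(u,v)$. Then $H^0(M,\cO_M)$ is the polynomial ring $\C[\theta_1,\dots,\theta_{k(d)}]$, and $H^i(M,\cO_M)=0$ for $i>0$. Consequently, for any $d\ge0$,
\[
\gw{\cO^u,\cO_v}{d}=\begin{cases}1/(t)_{k(d)}&\text{if $d\ge\dist_X(u,v)$,}\\0&\text{otherwise.}\end{cases}
\]
\end{thm}
\begin{proof}
The variety $M$ is closed in $\ev_2^{-1}(X_v)$, which is locally a product of $X_v$ and $F_d$, compatibly with $\pi$. So $\pi:M\to\bA^{k(d)}$ is proper. In the notation of the proof of Proposition~\ref{prop:gw}, there are birational equivalences
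\[
U_u\times F_d\sim Z\sim U_y\times Z_y,\qquad M\sim Z_y\times R_y .
\]
They are defined by translations, so they commute with $\pi$. By Proposition~\ref{prop:jump}, the general fibers of $\pi$ on $Z$, on $Z_y$, and finally on $M$ are non-empty, irreducible, and unirational. Koll\'ar's theorem now gives $R\pi_*\cO_M=\cO_{\bA^{k(d)}}$.
\end{proof}

\subsection{Sums of structure constants}

The last step uses the Frobenius property, as in \cite{BCLM}.

\begin{proof}[Proof of Theorem B]
Since $1/(t)_k=\sum_{j=0}^kt^j/(t)_j$, Theorem~\ref{thm:2pt} gives
\[
(\!(\cO^u,\cO_v)\!)\,\prod_\be(1-q_\be)=\sum_{j\ge0}\frac{t^j}{(t)_j}\,q^{\dist_X(u,v)\vee jc}.
\]
For $u=1$ the distance is zero, and by Euler's identity the right side is $\prod_{i\ge1}(1-t^iq^c)^{-1}$, whatever $v$ is. It follows that
\[
\chi(\xi)=(\!(1,\xi)\!)\,\prod_\be(1-q_\be)\prod_{i\ge1}(1-t^iq^c)
\]
for all $\xi\in K^T(X)\llbracket q\rrbracket$. Now take $\xi=\cO^u\star\cO_v$, and use that $(\!(1,\cO^u\star\cO_v)\!)=(\!(\cO^u,\cO_v)\!)$.
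\end{proof}

Define structure constants by $\cO^u\star\cO_v=\sum_{w,d}C_{u,v}^{w,d}\,q^d\,\cO_w$. For each $d$, only finitely many of them are non-zero.

\begin{cor}
Let $X$ be an affine flag variety. Each sum $\sum_wC_{u,v}^{w,d}$ lies in $\Z\llbracket t\rrbracket$ and depends only on $d$ and $\dist_X(u,v)$. In the $t$-adic topology we have
\[
\sum_d\sum_wC_{u,v}^{w,d}=1 .
\]
\end{cor}
\begin{proof}
The inner sum is the coefficient of $q^d$ in the series of Theorem~B. That series lies in $\Z[q]\llbracket t\rrbracket$, and its value at $q=1$ is $\prod_{i\ge1}(1-t^i)\sum_jt^j/(t)_j=1$.
\end{proof}

In finite type this identity makes $\chi$ a ring homomorphism at $q=1$. We do not prove the analogous statement for the ring $\QK_T(X)$ in affine type, where a product $\cO^u\star\cO^v$ can involve infinitely many Schubert classes in a single degree.

\begin{thebibliography}{99}

\bibitem{Ati} M.~F.~Atiyah, \emph{Instantons in two and four dimensions}, Comm. Math. Phys. \textbf{93} (1984).

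\bibitem{Bra} A.~Braverman, \emph{Instanton counting via affine Lie algebras I}, CRM Proc. Lecture Notes \textbf{38} (2004).

\bibitem{BFG} A.~Braverman, M.~Finkelberg, and D.~Gaitsgory, \emph{Uhlenbeck spaces via affine Lie algebras}, Progr. Math. \textbf{244} (2006), arXiv:math/0301176.

\bibitem{BCMP} A.~S.~Buch, P.-E.~Chaput, L.~C.~Mihalcea, and N.~Perrin, \emph{Finiteness of cominuscule quantum $K$-theory}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013).

\bibitem{BC} A.~S.~Buch and S.~Chung, \emph{Euler characteristics of cominuscule quantum $K$-theory}, arXiv:1701.06240.

\bibitem{BCLM} A.~S.~Buch, S.~Chung, C.~Li, and L.~C.~Mihalcea, \emph{Euler characteristics in the quantum $K$-theory of flag varieties}, arXiv:1903.02215.

\bibitem{FKMM} M.~Finkelberg, A.~Kuznetsov, N.~Markarian, and I.~Mirkovi\'c, \emph{A note on a symplectic structure on the space of $G$-monopoles}, Comm. Math. Phys. \textbf{201} (1999).

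\bibitem{FW} W.~Fulton and C.~Woodward, \emph{On the quantum product of Schubert classes}, J. Algebraic Geom. \textbf{13} (2004).

\bibitem{Giv} A.~Givental, \emph{On the WDVV equation in quantum $K$-theory}, Michigan Math. J. \textbf{48} (2000).

\bibitem{Hei} J.~Heinloth, \emph{Uniformization of $\mathcal G$-bundles}, Math. Ann. \textbf{347} (2010).

\bibitem{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge Univ. Press, 1990.

\bibitem{Kas} M.~Kashiwara, \emph{The flag manifold of Kac--Moody Lie algebra}, in Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989.

\bibitem{KS} M.~Kashiwara and M.~Shimozono, \emph{Equivariant $K$-theory of affine flag manifolds and affine Grothendieck polynomials}, Duke Math. J. \textbf{148} (2009).

\bibitem{Kato} S.~Kato, \emph{On quantum $K$-groups of partial flag manifolds}, arXiv:1906.09343.

\bibitem{KWY} A.~Knutson, A.~Woo, and A.~Yong, \emph{Singularities of Richardson varieties}, Math. Res. Lett. \textbf{20} (2013).

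\bibitem{Kol} J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. \textbf{123} (1986).

\bibitem{Kum} S.~Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Birkh\"auser, 2002.

\bibitem{KNR} S.~Kumar, M.~S.~Narasimhan, and A.~Ramanathan, \emph{Infinite Grassmannians and moduli spaces of $G$-bundles}, Math. Ann. \textbf{300} (1994).

\bibitem{KuS} S.~Kumar and K.~Schwede, \emph{Richardson varieties have Kawamata log terminal singularities}, arXiv:1203.6126.

\bibitem{Lee} Y.-P.~Lee, \emph{Quantum $K$-theory I: Foundations}, Duke Math. J. \textbf{121} (2004).

\bibitem{LNSX} C.~Lenart, S.~Naito, D.~Sagaki, and W.~Xu, \emph{Quantum $K$-theoretic divisor axiom for flag manifolds}, arXiv:2505.16150.

\bibitem{MM} A.-L.~Mare and L.~C.~Mihalcea, \emph{An affine quantum cohomology ring for flag manifolds and the periodic Toda lattice}, arXiv:1409.3587.

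\bibitem{Pos} A.~Postnikov, \emph{Quantum Bruhat graph and Schubert polynomials}, Proc. Amer. Math. Soc. \textbf{133} (2005).

\bibitem{Tel} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. \textbf{152} (2000).

\bibitem{Zhu} X.~Zhu, \emph{An introduction to affine Grassmannians and the geometric Satake equivalence}, IAS/Park City Math. Ser. \textbf{24} (2017).

\end{thebibliography}

\end{document}
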